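\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainclaim}[theorem]{Main Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{qst}[theorem]{Question}

\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\ldim}{\operatorname{Ldim}}
\newcommand{\vc}{\operatorname{VC}}
\newcommand{\real}[1]{\mch^{#1\text{-real}}}
\newcommand{\sat}{\mch_\infty(\eps)}
\newcommand{\rstr}{\upharpoonright}

\title[A short proof that $\eps$-saturation preserves stability]{A short proof that $\eps$-saturation \\ preserves Littlestone classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

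\begin{document}

\begin{abstract}
The $\eps$-saturation of a hypothesis class is its closure under weighted votes in which the dissent at every point has weight less than $\eps$. Malliaris, Medrano Mart\'in del Campo and Moran proved that a Littlestone class of VC dimension $d$ has Littlestone saturation when $\eps<1/(Cd)$, where $C\approx 12.04$. We give a short proof using Ramsey's theorem and one exchange of adjacent bits. It works for all $\eps\le 1/(d+1)$, which is best possible and closes the gap left in their paper. A separate counting argument shows that for $\eps\le 1/(12d)$ the Littlestone dimension grows by at most a constant factor.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle

\section{Introduction}

In model theory, a long linear order can often be detected by looking at a few points at a time. In learning theory, a nearly unanimous vote of hypotheses cannot be told apart, on a few points, from one of the voters. Together these two observations explain why a Littlestone class stays Littlestone when it is closed under such votes.

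This closure, the $\eps$-saturation $\sat$, was introduced by Malliaris, Medrano Mart\'in del Campo and Moran \cite{MMM}; see also \cite[Chapter 3]{thesis}. Let $\mch$ have Littlestone dimension $\ell<\infty$ and VC dimension $d$. Their main theorem \cite[Theorem 7.1]{MMM} states that if $\eps<1/(Cd)$, where $C\approx 12.0412$, then $\ldim(\sat)$ is finite and bounded in terms of $d$ and $\ell$. They show that it can be infinite for $\eps>1/(d+1)$, and ask what happens in between. Their proof, the only earlier one we know, applies in turn the $\eps$-net theorem, the Littlestone Minimax Theorem \cite{HLM}, uniform convergence for the dual class, and a closure theorem proved by online boosting \cite{ABMS}.

We prove the theorem for every $\eps\le 1/(d+1)$, with none of these tools (Theorem \ref{t:main}). The proof consists of a union bound (Lemma \ref{l:local}) and one application of Ramsey's theorem (Main Claim \ref{c:swap}), together with the classical correspondence between trees and orders. The bound it gives is a Ramsey number, much larger than the bound obtained in \cite{MMM}. So that nothing is lost quantitatively, we give a second, independent proof in \S\ref{s:linear}, which shows that $\ldim(\sat)<800\,\ell$ for $\eps\le 1/(12d)$. Each proof by itself yields \cite[Theorem 7.1]{MMM}. In \S\ref{s:conclusions} we recover all four parts of the summary theorem \cite[Theorem 8.1]{MMM}.

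The first proof adapts Shelah's argument that an unstable theory has the independence property or the strict order property. The second uses double sampling and the counting of branches in a tree.

\tableofcontents

\section{Notation}

\begin{itemize}
\item A \emph{class} is a nonempty set of functions $X\to\{0,1\}$, where $X$ is any set. We identify such functions with subsets of $X$. The class of restrictions to $Y\subseteq X$ is $\mch\rstr Y$.
\item A \emph{pattern} is a binary string. A class \emph{realizes} the pattern $\sigma$ on $(x_1,\dots,x_k)$ if some member $h$ has $h(x_1)\cdots h(x_k)=\sigma$. The \emph{nondecreasing} patterns of length $k$ are $0^i1^{k-i}$ for $0\le i\le k$.
\item A function $f$ is \emph{$k$-realizable} in $\mch$ if on each set of at most $k$ points it agrees with some member of $\mch$. These functions form the class $\real{k}$.
\item $\binom{n}{\le r}$ is the number of subsets of an $n$-element set having size at most $r$.
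\end{itemize}

\section{Preliminaries: trees, ladders, Ramsey}

A set is \emph{shattered} by $\mch$ if every pattern is realized on it, and $\vc(\mch)$ is the supremum of the sizes of finite shattered sets. A \emph{tree of height $n$} is a full binary tree with $n$ levels of internal nodes, each named by a point of $X$. A branch is a sequence $(x_1,y_1),\dots,(x_n,y_n)$, where $x_t$ names the current node and $y_t\in\{0,1\}$ is the direction taken from it. The tree is \emph{shattered} by $\mch$ if for every branch, $\mch$ realizes $y_1\cdots y_n$ on $(x_1,\dots,x_n)$. The supremum of the heights of shattered trees is $\ldim(\mch)$, and $\mch$ is \emph{Littlestone} if it is finite. Clearly $\vc(\mch)\le\ldim(\mch)$.

Littlestone gave this dimension the following meaning. An online learner sees points one at a time, and guesses each label before being told it.

\begin{fact}[Littlestone \cite{Littlestone}]\label{f:online}
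$\ldim(\mcg)\le m$ if and only if some deterministic online learner makes at most $m$ mistakes on every sequence labeled by a member of $\mcg$.
\end{fact}

In model theory the same classes are called stable, and are recognized by the absence of long orders.

\begin{defn}[Ladders]
A \emph{ladder of length $n$} for a class is a sequence $x_1,\dots,x_n$ on which the class realizes all $n+1$ nondecreasing patterns.
\end{defn}

This is a half-graph with one extra row, called an extended threshold in \cite{HL}. The points of a ladder are distinct, and any subsequence of a ladder is a ladder. The link with trees is due to Shelah \cite[Theorem II.2.2]{Shelah}, with bounds by Hodges \cite{Hodges}. Since conventions vary, we recall the standard proof; compare \cite{ALMM,HL}.

\begin{fact}[Hodges--Shelah]\label{f:hs}
For any class $\mcg$:
\begin{enumerate}
\item if $\mcg$ has a ladder of length $2^n-1$, then $\ldim(\mcg)\ge n$;
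\item if $\ldim(\mcg)\ge 2^n-1$, then $\mcg$ has a ladder of length $n$.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), binary search on the ladder gives a shattered tree. For (2), use induction, the case $n=0$ being trivial. Let $\ldim(\mcg)\ge 2^{n+1}-1$ and fix $g\in\mcg$. We may run separate learners on $g^{-1}(0)$ and $g^{-1}(1)$, so by Fact \ref{f:online}, for some $b$ the class $\mcg\rstr g^{-1}(b)$ shatters a tree of height $2^n$. Let $x$ name its root. By induction, the members of $\mcg$ with value $1-b$ at $x$ have a ladder of length $n$ inside $g^{-1}(b)$. Add $x$ at the front if $b=1$, and at the end if $b=0$. The only pattern still needed is the constant $b$, which $g$ realizes.
\end{proof}

\begin{fact}[Ramsey \cite{Ramsey}]\label{f:ramsey}
For all $k,c,m$ there is $N=R(k,c,m)$ such that whenever the $k$-element subsets of an $N$-element set are colored with $c$ colors, there are $m$ elements all of whose $k$-element subsets have the same color.
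\end{fact}

\section{Definition of $\eps$-saturation}

The following definition is from \cite[\S4]{MMM}. It builds on the good sets of Malliaris and Shelah \cite{MS}.

\begin{defn}[$\eps$-saturation]\label{d:sat}
Let $0<\eps<1/2$. Call $f:X\to\{0,1\}$ an \emph{$\eps$-majority} of a class $\mcg$ if there are finitely many $g_i\in\mcg$ and weights $\gamma_i>0$ with sum $1$ such that\footnote{The inequality is strict, as in \cite[\S5]{MMM}. If equality is allowed, our results hold with the upper bounds on $\eps$ made strict, which still covers $\eps<1/(Cd)$.}
\[ \sum\{\gamma_i: g_i(x)\ne f(x)\}<\eps \quad\text{for every } x\in X. \]
Put $\mch_0(\eps)=\mch$, obtain $\mch_{n+1}(\eps)$ from $\mch_n(\eps)$ by adding all of its $\eps$-majorities, and put $\sat=\bigcup_n\mch_n(\eps)$.
\end{defn}

\begin{conv}
From now on $\ldim(\mch)=\ell<\infty$, $\vc(\mch)=d\ge1$, and $0<\eps<1/2$. $($If $d=0$, then $\mch$ has one member and equals its saturation.$)$
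\end{conv}

\section{Preservation of patterns for small $\eps$}

We need just one property of the saturation: it creates no new patterns on small sets. The argument is the union bound of \cite[Lemma 5.2 and Claim 7.2]{MMM}.

\begin{lemma}\label{l:local}
If $k\eps\le1$, then $\sat\subseteq\real{k}$.
\end{lemma}

\begin{proof}
Fix $Y\subseteq X$ with $|Y|\le k$, and let $f$ be an $\eps$-majority of $\mch_n(\eps)$. The voters that differ from $f$ somewhere on $Y$ have total weight less than $k\eps\le 1$, so some voter agrees with $f$ on $Y$. Thus $\mch_{n+1}(\eps)\rstr Y=\mch_n(\eps)\rstr Y$ for all $n$, and $\sat\rstr Y=\mch\rstr Y$.
\end{proof}

\section{Intermediate $\eps$}\label{s:main}

\begin{theorem}\label{t:main}
If $\eps\le 1/(d+1)$, then $\sat$ is Littlestone. More precisely,
\[ \ldim(\sat)\le\ldim\big(\real{(d+1)}\big)<2^N, \quad\text{where } N=R(d+1,\,2^{d+1},\,d+2^{\ell+1}). \]
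\end{theorem}

The point is that a long sequence which looks like a ladder on every $d+1$ of its points must contain a true ladder. Informally, on such a sequence the nondecreasing patterns are present and some other pattern is missing. The first missing pattern is one swap away from a pattern that is present. Fixing the labels outside the swap then forces hypotheses to be nondecreasing.

The swap is Shelah's \cite[Theorem II.4.7]{Shelah}; see \cite[Theorem 2.67]{Simon} for an exposition and \cite[Theorem 2.6]{Khanaki} for a localized version. What we use is that it consults the order on only $d+1$ points at a time.

\begin{mainclaim}\label{c:swap}
If $\real{(d+1)}$ has a ladder of length $R(d+1,\,2^{d+1},\,d+n+1)$, then $\mch$ has a ladder of length $n$.
\end{mainclaim}

\begin{proof}
List tuples from the given ladder in ladder order. On each $(d+1)$-tuple, $\mch$ realizes every nondecreasing pattern, by the definition of $\real{(d+1)}$. It does not realize every pattern, since $\vc(\mch)=d$. Color the tuple by the lexicographically first pattern that $\mch$ fails to realize on it.

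By Fact \ref{f:ramsey}, there is a subsequence of $d+n+1$ points whose $(d+1)$-tuples all have the same color $\sigma$. As $\sigma$ is not nondecreasing, we can write $\sigma=u10v$. The pattern $u01v$ comes earlier than $\sigma$. So on every $(d+1)$-tuple of the subsequence,
\[ \mch \text{ realizes } u01v \text{ and does not realize } u10v. \]
Since $|u|+|v|=d-1$, we can write the subsequence as
\[ \bar a,\ z_0,z_1,\dots,z_{n+1},\ \bar b \qquad\text{with } |\bar a|=|u|,\ |\bar b|=|v|. \]
For $0\le i\le n$, choose $h_i\in\mch$ realizing $u01v$ on $(\bar a,z_i,z_{i+1},\bar b)$. For every $j$, this same $h_i$ fails to realize $u10v$ on $(\bar a,z_j,z_{j+1},\bar b)$, so $h_i(z_j)\le h_i(z_{j+1})$. Thus $h_i$ is nondecreasing along $z_0,\dots,z_{n+1}$, and it steps from $0$ to $1$ between $z_i$ and $z_{i+1}$. Its pattern on $z_1,\dots,z_n$ is therefore $0^i1^{n-i}$, and these points are a ladder for $\mch$.
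\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Fact \ref{f:hs}(1), $\mch$ has no ladder of length $n=2^{\ell+1}-1$. By Main Claim \ref{c:swap}, $\real{(d+1)}$ has no ladder of length $N$, so by Fact \ref{f:hs}(2) its Littlestone dimension is less than $2^N$. By Lemma \ref{l:local}, it contains $\sat$.
\end{proof}

\begin{rmk}
This proves \cite[Theorem 7.1]{MMM}, since $1/(Cd)<1/(d+1)$. The auxiliary parameters $\eps_1,\eps_2,\eps_3$ of that statement are not needed.
\end{rmk}

\section{A linear bound}\label{s:linear}

This section is independent of \S\ref{s:main}. The proof in \cite{MMM} gives the bound $\tilde O(p^2\ell)$, where $p$ is a sample size proportional to the dual VC dimension of $\mch$, which can be exponential in $d$. The sharper closure theorem of \cite{GGKM} would reduce $p^2$ to $p\log p$. A direct count removes $p$ altogether.

\begin{theorem}\label{t:linear}
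If $\eps\le 1/(12d)$, then $\ldim(\sat)\le\ldim\big(\real{12d}\big)<800\,\ell$.
\end{theorem}

We show that every branch of a tree shattered by $\real{12d}$ is followed by some member of $\mch$ noticeably more than half the time, and that in a tall tree too few branches have this property. We use two standard estimates. The Sauer--Shelah lemma \cite{Sauer,Shelah72} says that for $m\ge d$, the class $\mch$ realizes at most $\binom{m}{\le d}\le(em/d)^d$ patterns on any $m$ points. Hoeffding's inequality \cite{Hoeffding} gives $\binom{n}{\le(1/2-\delta)n}\le 2^ne^{-2\delta^2n}$ for $\delta>0$.

The first claim plays the role of \cite[Claim 7.3]{MMM}. Its proof is a form of the double sampling of \cite{VC,HW}.

\begin{claim}\label{c:agree}
Let $f\in\real{12d}$ and $x_1,\dots,x_n\in X$, with $n\ge1$. Then some $h\in\mch$ has $h(x_t)=f(x_t)$ for more than $4n/7$ indices $t$.
\end{claim}

\begin{proof}
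Suppose not. Put $k=12d$ and $m=8k$. For each $S\subseteq X$ of size at most $k$, fix $h_S\in\mch$ agreeing with $f$ on $S$. Draw $z_1,\dots,z_m$ independently and uniformly from the list $x_1,\dots,x_n$. Independently, draw a uniform $k$-element set $I\subseteq\{1,\dots,m\}$. Let
\[ S=\{z_i:i\in I\}, \qquad A=\{j: h_S(z_j)=f(z_j)\}\supseteq I. \]
Given $I$ and $(z_i)_{i\in I}$, each of the other $7k$ indices lies in $A$ with probability at most $4/7$. So $\mathbb E|A|\le5k$, and Jensen's inequality gives $\mathbb E\,(m/|A|)^k\ge(8/5)^{12d}$.

Now condition instead on $z_1,\dots,z_m$. By the Sauer--Shelah lemma, $A$ has at most $(96e)^d$ possible values. Each value $B$ has probability at most $\Pr[I\subseteq B]\le(|B|/m)^k$. Hence $\mathbb E\,(m/|A|)^k\le(96e)^d$. This is a contradiction, as $(8/5)^{12}>281$ and $96e<261$.
\end{proof}

The second claim is known. Its proof is the expert construction of Ben-David, P\'al and Shalev-Shwartz \cite{BPS}, and the statement appears as \cite[Lemma 6]{paths}; see also \cite[Lemma 64]{RTD}.

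\begin{claim}\label{c:count}
In a tree of height $n$, at most $\binom{n}{\le\ell}\binom{n}{\le r}$ branches $(x_t,y_t)_{t\le n}$ admit an $h\in\mch$ with $h(x_t)\ne y_t$ for at most $r$ indices $t$.
\end{claim}

\begin{proof}
Fix a learner for $\mch$ as in Fact \ref{f:online}. Given such a branch and such an $h$, run the learner on $x_1,\dots,x_n$ labeled by $h$. Record the set $M$ of times at which it errs, and the set $E=\{t:h(x_t)\ne y_t\}$. Then $|M|\le\ell$ and $|E|\le r$. The pair $(M,E)$ determines the branch by induction on $t$: the earlier steps determine $x_t$ and the learner's guess, then $M$ determines $h(x_t)$, and then $E$ determines $y_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
The first inequality is Lemma \ref{l:local}. Suppose that $\real{12d}$ shatters a tree of height $n=800\ell$. By Claim \ref{c:agree}, all $2^n$ branches are counted in Claim \ref{c:count} with $r=3n/7$. Hence
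\[ 2^n\le\binom{n}{\le\ell}\binom{n}{\le 3n/7}\le(800e)^\ell\,2^n e^{-n/98}\le 2^n\,(800e^{-7})^\ell<2^n, \]
which is absurd.
\end{proof}

\section{Conclusions for Littlestone classes}\label{s:conclusions}

We can now state \cite[Theorem 8.1]{MMM} with no gap between its regimes.

\begin{theorem}\label{t:summary}
Let $\ldim(\mch)=\ell<\infty$, $\vc(\mch)=d\ge1$, and $0<\eps<1/2$.
\begin{enumerate}[label=(\alph*)]
\item If $\eps\le1/(\ell+1)$, then $\ldim(\sat)=\ell$.
\item If $\eps\le1/(d+1)$, then $\vc(\sat)=d$.
\item If $\eps\le1/(d+1)$, then $\ldim(\sat)$ is finite and bounded in terms of $d$ and $\ell$. If $\eps\le1/(12d)$, it is less than $800\,\ell$. It can exceed $\ell$ whenever $\eps>1/(\ell+1)$.
\item If $\eps>1/(d+1)$, then $\vc(\sat)$ and $\ldim(\sat)$ can both be infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
A branch of a tree of height $\ell+1$ involves at most $\ell+1$ points. So under the hypothesis of (a), Lemma \ref{l:local} shows that any such tree shattered by $\sat$ is shattered by $\mch$, and there is none. The same reasoning for sets of size $d+1$ gives (b). Part (c) is Theorems \ref{t:main} and \ref{t:linear} together with Example \ref{e:grow}. Part (d) is Example \ref{e:infinite}.
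\end{proof}

\section{Examples}

\subsection{An example where the Littlestone dimension grows}
We remove one member from a class that has just enough members to shatter a tree, and let a vote restore it.

\begin{example}\label{e:grow}
For all $1\le d\le\ell$ and $1/(\ell+1)<\eps<1/2$, there is a class with $\vc(\mch)=d$, $\ldim(\mch)=\ell$, and $\ldim(\sat)>\ell$.
\end{example}

\begin{proof}
Put $n=\ell-d+2\ge2$. Let $X$ consist of a set $D$ of $d-1$ points together with the binary strings of length less than $n$. For $\rho\in\{0,1\}^n$, let $P_\rho$ be the set of strings $\eta$ such that $\eta1$ is an initial segment of $\rho$. Put
\[ \mcg=\{A\cup P_\rho: A\subseteq D,\ \rho\in\{0,1\}^n\},\qquad \mch=\mcg\setminus\{\emptyset\}. \]
The class $\mcg$ has $2^{\ell+1}$ members. It shatters the tree of height $\ell+1$ that first queries $D$ and then descends through the strings. So $\mch$ shatters one of the two halves of this tree, and has too few members to shatter a tree of height $\ell+1$. Hence $\ldim(\mch)=\ell$.

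If two strings lie in a common $P_\rho$, then every $P_{\rho'}$ containing the longer contains the shorter. So no two strings are shattered, and $\vc(\mch)\le d$. Equality holds because $D$ together with the empty string is shattered, using $\rho=10^{n-1}$ and $\rho=0^{n-1}1$.

Finally, $\mch$ contains the $\ell+1$ singletons $\{a\}$ for $a\in D$ and $\{0^i\}$ for $0\le i<n$. With equal weights they exhibit $\emptyset$ as an $\eps$-majority. Thus $\mcg\subseteq\sat$.
\end{proof}

\subsection{An example for large $\eps$}
This is essentially \cite[Example 12.1]{MMM}.

\begin{example}\label{e:infinite}
Let $1/(d+1)<\eps<1/2$, and let $\mch$ consist of the subsets of $\mathbb N$ of size at most $d$. Then $\vc(\mch)=\ldim(\mch)=d$, while $\vc(\sat)=\infty$.
\end{example}

\begin{proof}
Every $d$-element set is shattered, and a learner that guesses $0$ at each new point errs at most $d$ times. This gives both dimensions of $\mch$. A set of size $s\ge d+1$ is an $\eps$-majority of its $s$ subsets of size $s-1$, equally weighted, since the dissent at any point is at most $1/s<\eps$. By induction, $\sat$ contains every finite set.
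\end{proof}

\section{Open questions}

Theorem \ref{t:main} settles Questions 13.1 and 13.2 of \cite{MMM} in the range $1/(Cd)\le\eps\le1/(d+1)$: there both dimensions of the saturation are always finite. In most of this range, however, our only bound comes from Ramsey's theorem.

\begin{qst}
Is $\ldim(\sat)=O(\ell)$ for all $\eps\le1/(d+1)$?
\end{qst}

Our arguments do not address the next two questions, both from \cite{MMM}.

\begin{qst}
For $\eps>1/(d+1)$, can the saturation of a Littlestone class have finite VC dimension and infinite Littlestone dimension?
\end{qst}

\begin{qst}
For the saturation of a stable graph, where the domain grows along with the class, does a bound on $\eps$ in terms of VC dimension alone preserve stability?
\end{qst}

\end{document}
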